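\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{{\sc Condition}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1\rvert}
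\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Berry--Esseen bounds for general multivariate targets]{Berry--Esseen bounds in Stein's method of exchangeable pairs for general multivariate targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,W')$ be a pair of identically distributed random vectors whose regression properties suggest approximating $W$ by the invariant law of a diffusion with drift $\ga$ and diffusion matrix $\eta$. We bound the error uniformly over convex sets, in every dimension. The bound is of first order in the step size and in the two regression remainders, with no logarithmic factor. The matrix $\eta$ may depend on the state and degenerate at the boundary, and no log-concavity, curvature bound or estimate on derivatives of the Stein solution is assumed. For exchangeable pairs the only global assumption is a weighted isoperimetric inequality. For identically distributed pairs it is a Lyapunov condition; here the coefficients need only be locally Lipschitz, and the diffusion may be non-reversible with unknown invariant density. We deduce plug-in theorems for Beta and Dirichlet laws, for Gibbs laws with polynomial potentials and for diffusions with Lipschitz coefficients. We also obtain the exact rate $n^{-1}$ for the stationary Moran model with selection and sufficiently strong parent-dependent mutation.
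\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
Stein's method \cite{St72} turns an approximate identity for the law of a random element into an error bound for a distributional approximation. In its exchangeable pairs version \cite{St86}, the identity comes from a small random perturbation $W'$ of $W$ with the same law. Suppose that $W$ takes values in $\R^d$ and that, for some $\la>0$ and some $\sigma$-algebra $\F\supseteq\sigma(W)$, the step $\Delta:=W'-W$ has the \textit{regression properties}
\begin{equation}\label{reg}
\frac1\la E[\Delta\,|\,\F]=\ga(W)+R,\qquad \frac1{2\la}E[\Delta\Delta^T\,|\,\F]=\eta(W)+S
\end{equation}
with small remainders $R$ and $S$. One then expects $W$ to be close in law to a random vector $Z$ whose distribution is invariant for the operator
\begin{equation}\label{L}
Lf=\eta:\nabla^2f+\ga\cdot\nabla f=\sum_{i,j}\eta_{ij}\partial_{ij}f+\sum_i\ga_i\partial_if .
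\end{equation}
The error should be of the order of $R$, $S$ and $\Delta$. We call such an estimate a \textit{Berry--Esseen bound} if it holds for the distance
\[d_c(W,Z):=\sup\bigl\{\abs{P(W\in K)-P(Z\in K)}\,:\,K\subseteq\R^d\text{ convex and Borel}\bigr\},\]
which dominates the Kolmogorov distance.

For $d=1$ and $\eta\equiv1$, bounds of this kind were proved in \cite{ChSh}, \cite{EiLo} and \cite{ShZh19}. D\"obler \cite{Doe} showed that a non-constant $\eta$ arises naturally, for instance in the Beta approximation of the P\'olya urn (see also \cite{GolRei}), and developed the one-dimensional theory for general $\ga$ and $\eta$. His plug-in theorem requires test functions with a Lipschitz derivative. As he points out \cite[Remark 3.11]{Doe}, the uniform bounds on the Stein solution that one would need for indicator functions fail in general when $\eta$ vanishes at the boundary. One-dimensional Kolmogorov bounds with non-constant $\eta$, for particular targets or under further assumptions, can be found in \cite{CFR} and \cite{ShZh16}.

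In higher dimensions the theory is well developed for the normal distribution. Exchangeable pairs were treated in \cite{ChMe}, \cite{ReRo} and \cite{FaKo}. Building on \cite{Goe} and \cite{RiRo}, Fang and R\"ollin \cite{FaRo} obtained a bound on $d_c$ without a logarithmic factor for bounded Stein couplings. These proofs use the explicit Ornstein--Uhlenbeck semigroup. For other targets the known results concern smooth or Lipschitz test functions. We mention \cite{GRR} and \cite{BrGa} for the Dirichlet distribution, \cite{GDVM} and \cite{FSX} for diffusions with contraction properties, and \cite{Gur} and \cite{BrDa} for steady-state approximations of queues. One can pass from such results to indicator functions by smoothing, as in \cite{GRR} and \cite{GaLi}, but this loses a power of the rate. To our knowledge, no Berry--Esseen bound of the correct order was available under \eqref{reg} for a general class of non-normal multivariate targets.

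The purpose of this paper is to prove such bounds. Theorem \ref{thmA} treats exchangeable pairs and targets satisfying a weighted isoperimetric inequality, which is a multivariate form of a Mills ratio bound. Theorem \ref{thmB} assumes only that $W$ and $W'$ have the same law, as in \cite{Ro} and \cite[Proposition 3.19]{Doe}. It covers non-reversible diffusions with locally Lipschitz coefficients and a Lyapunov function, so the limiting density need not be known. Neither theorem asks for bounds on derivatives of the Stein solution, whose derivation is usually the main obstacle for a new target. Our constants are not explicit and depend on the dimension, and $\eta$ must be positive definite in the interior of the state space.

The proofs use several earlier ideas. Combining a Lyapunov function with interior Schauder estimates is due to Gurvich \cite{Gur}. Bounding the mass near the boundary of a convex set in terms of itself is in the spirit of \cite{Goe} and \cite{RiRo}. The logarithm is removed by an extra cancellation of even singular integrals at a boundary, which is known for smooth domains \cite{BeCo,MOV}. We prove an $L^1$ form of this cancellation which is uniform over convex sets, and we transfer it from Lebesgue measure to the law of $W$.

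In Section \ref{motivation} we describe two urn models, state the resulting rates and explain the difficulty. Section \ref{abstract} contains the general theorems. In Section \ref{special} they are specialized to three classes of targets and the rates for the urn models are derived. The results of Section \ref{abstract} are proved in Section \ref{proofs}.

\section{Two urn models and motivation of the general approach}\label{motivation}
For a point $x\in\R^d$ put $x_0:=1-x_1-\dots-x_d$ and $x_*:=\min_{0\le i\le d}x_i$, and let $\Sx:=\{x:x_*>0\}$ be the open simplex. For a direction $v\in\R^d$ put $v_0:=-v_1-\dots-v_d$. Let $e_1,\dots,e_d$ be the unit vectors and $e_0:=0$.

In the \textit{P\'olya urn} with colours $0,\dots,d$ and initial weights $a_0,\dots,a_d>0$, a colour is drawn with probability proportional to its weight, and this weight is then increased by one. Write $a:=\sum_ia_i$ and $a_*:=\min_ia_i$. The vector of relative frequencies of the colours $1,\dots,d$ in the first $n$ draws converges to the Dirichlet law $Dir(a_0,\dots,a_d)$, whose density on $\Sx$ is proportional to $\prod_{i=0}^dx_i^{a_i-1}$.

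The \textit{Moran model} is the Markov chain on $\overline\Sx\cap n^{-1}\mathbb Z^d$ which, for $i\ne j$, jumps from $x$ to $x+(e_j-e_i)/n$ at rate
\begin{equation}\label{rates}
q_{ij}(x)=n^2x_ix_j+nx_ib_{ij}(x).
\end{equation}
Here the $b_{ij}:\overline\Sx\to[0,\infty)$ are fixed Lipschitz functions. The choice $b_{ij}(x)=\theta_{ij}+x_js_j(x)$ describes mutation from type $i$ to type $j$ together with frequency-dependent selection. Let
\begin{equation}\label{WF}
\eta(x):=\diag(x_1,\dots,x_d)-xx^T,\qquad\ga(x):=\sum_{i\ne j}x_ib_{ij}(x)(e_j-e_i).
\end{equation}
For $d\ge2$ the chain is in general not reversible, and neither its stationary law nor that of the diffusion with coefficients \eqref{WF} is known explicitly.

\begin{theorem}\label{mt}
The following bounds hold for $n\geq2$, with positive constants $c$ and $C$ that do not depend on $n$.
\begin{enumerate}[{\normalfont(a)}]
\item Let $W$ be the vector of relative frequencies in the P\'olya urn and $Z\sim Dir(a_0,\dots,a_d)$. If $a_*\neq1$, then
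\[c\,n^{-\min(1,a_*)}\le d_c(W,Z)\le C\,n^{-\min(1,a_*)}.\]
If $a_*=1$, the same holds with an additional factor $\log n$ on the right.
\item Let $W$ be stationary for the Moran model. Suppose that $\ga_j>2$ on the face $\{x_j=0\}$ of $\overline\Sx$ for $j=0,\dots,d$, as is the case if all $\theta_{ij}>2$. Then the diffusion on $\Sx$ with coefficients \eqref{WF} has a unique invariant law, and for $Z$ with this law
\[c\,n^{-1}\le d_c(W,Z)\le C\,n^{-1}.\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{special}. Part (a) serves to test the general bound against a known answer: the law of $W$ is explicit, and the exact Kolmogorov rate for each coordinate is in \cite{Jan}. Part (b) appears to be new. The related results in \cite{Ful}, \cite{GRR} and \cite{BrGa} concern neutral models with parent-independent mutation, and give the rate $n^{-1}$ only for smooth test functions. We do not claim that the threshold $2$ is optimal.

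For the P\'olya urn, construct $W'$ as in \cite{Doe} by resampling the last draw given the others. Then $(W,W')$ is exchangeable, and we put $\la:=1/(n(a+n-1))$. For the Moran model, choose $\la$ so that $\la\sum_{i\ne j}q_{ij}\le1$ and obtain $W'$ from $W$ by one step with jump probabilities $\la q_{ij}(W)$. Then $W$ and $W'$ have the same law.

\begin{prop}\label{regprop}
Both pairs satisfy \eqref{reg} with $\F=\sigma(W)$, the coefficients \eqref{WF}, $R=0$ and $\abs S\le C/n$. For the P\'olya urn one takes $b_{ij}\equiv a_j$, so that $\ga_i(x)=a_i-ax_i$.
\end{prop}
\begin{proof}
In the P\'olya urn, given $W$, the last draw has colour $i$ with probability $W_i$. It is then replaced by colour $j\neq i$ with probability $(a_j+nW_j)/(a+n-1)$. So in both models $P(\Delta=(e_j-e_i)/n\,|\,W)=\la q_{ij}(W)$. The first term of \eqref{rates} is symmetric in $i$ and $j$ and does not contribute to the mean. Its contribution to the second expression in \eqref{reg} is $\frac12\sum_{i\neq j}x_ix_j(e_j-e_i)(e_j-e_i)^T=\eta(x)$. The second term of \eqref{rates} contributes $\ga(x)$ and $O(1/n)$, respectively.
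\end{proof}

Let us see why the usual argument does not give Theorem \ref{mt}. One smooths $1_K$ at a scale $\eps$, solves the Stein equation $Lf=h-E[h(Z)]$ for the smoothed function $h$, and expands the identity $E[f(W')-f(W)]=0$. The main error is the step size times $E\abs{\nabla^3f(W)}$, so this expectation must stay bounded when $\eps$ is comparable to the step size. For $d=1$ the Stein equation expresses $f''$ in terms of $h$ and $f'$. For $d\geq2$, however, $\nabla^2f$ is a singular integral of $h$. The general bound on $\nabla^3f$ is then $1/(\eps+\dist(\cdot,\partial K))$, whose integral is of order $\log(1/\eps)$. Moreover, we have to integrate against the unknown law of $W$, and all estimates deteriorate where $\eta$ degenerates.

We deal with the last point by cutting the state space into ellipsoids on which $L$ becomes uniformly elliptic after an affine change of variables. Such a change preserves both convexity and the form of \eqref{reg}. On each ellipsoid we use the bound on the total curvature of $\partial K$ to show that $\norm{\nabla^3f}_{L^1}$ is in fact bounded. We then apply Stein's method a second time, with third derivatives of $f$ as test functions, to bound $E\abs{\nabla^3f(W)}$.

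\section{The general approach}\label{abstract}
Let $D\subseteq\R^d$ be open and connected. Let $\ga$ and $\eta$ be locally Lipschitz on $D$, with $\eta(x)$ symmetric and positive definite. For matrices, $\abs\cdot$ is the operator norm. We write $\norm f_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant of $f$, and $\mu(f):=\int f\,d\mu$.

Fix a constant $M\ge2$ and a Borel function $r:D\to(0,\infty)$, the \textit{local scale}. For $x\in D$ put
\[A_x:=r(x)\eta(x)^{1/2},\qquad\abs v_x:=\abs{A_x^{-1}v},\qquad D_x:=\{y:\abs{y-x}_x<1\}.\]
We call a positive Borel function $\phi$ on $D$ \textit{slowly varying} if $M^{-1}\le\phi(y)/\phi(x)\le M$ whenever $y\in D_x$. In the coordinates $y=x+A_xz$ the operator $r(x)^2L$ has the coefficients
\[\eta_x(z):=\eta(x)^{-1/2}\eta(x+A_xz)\eta(x)^{-1/2},\qquad\ga_x(z):=r(x)\eta(x)^{-1/2}\ga(x+A_xz).\]

\begin{cond}\label{cond1}
We have $D_x\subseteq D$ for all $x\in D$, the function $r$ is slowly varying, and on the unit ball
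\begin{equation}\label{normal}
M^{-1}I\le\eta_x\le MI,\qquad\norm{\eta_x}_{\Lip}+\norm{\ga_x}_{\Lip}\le M.
\end{equation}
\end{cond}

This condition is assumed throughout. It implies that
\begin{equation}\label{comp}
M^{-3/2}\abs v_x\le\abs v_y\le M^{3/2}\abs v_x\qquad\text{for }y\in D_x.
\end{equation}
It places no restriction on $L$. Indeed, let $M=2$ and let $r_0(x)$ be the supremum of the values $r(x)\le1$ for which $D_x\subseteq D$ and \eqref{normal} hold. Then $r_0$ is locally bounded away from zero. If $\dist_\eta$ is the distance of the Riemannian metric $\eta^{-1}$, then $r(x):=\frac14\inf_y(r_0(y)+\dist_\eta(x,y))$ is an admissible scale.

Now let $W,W'$ be identically distributed random vectors in $\R^d$ with $E\abs\Delta^4<\infty$. They may take values outside $D$. On the event $\{W\in D\}$ define $R$ and $S$ by \eqref{reg}, and measure the remainders and the fourth moment of the step in local units:
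\begin{gather*}
\hat R:=r(W)\abs{\eta(W)^{-1/2}R},\qquad\hat S:=\abs{\eta(W)^{-1/2}S\,\eta(W)^{-1/2}},\\
\hat Q:=\frac{r(W)^2}\la E\bigl[\abs\Delta_W^4\,\big|\,\F\bigr].
\end{gather*}
Let $\beta$ be any slowly varying function. It plays the role of the step size in local units. Define
\begin{equation}\label{err}
\calE:=\beta(W)+\hat R+\frac{\hat S^2}{\beta(W)}+\Bigl(\frac{\hat Q}{\beta(W)^2}-1\Bigr)_+\qquad\text{if }W\in D\text{ and }\beta(W)\le1,
\end{equation}
and $\calE:=1$ otherwise.

Our bounds hold for a class of test functions somewhat larger than the indicators of convex sets. Let $\calH$ consist of all $h=\phi1_K$, where $K$ is convex and Borel and $\phi:\R^d\to[-1,1]$ is Borel and locally Lipschitz on $D$ with $\abs{A_x\nabla\phi(x)}\le1$ a.e. Put
\[d_\calH(W,Z):=\sup_{h\in\calH}\bigl|E[h(W)]-E[h(Z)]\bigr|\ \geq\ d_c(W,Z).\]

For exchangeable pairs the natural targets are the reversible ones.

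\begin{cond}\label{cond2}
The law $\mu$ of $Z$ is concentrated on $D$ and has a positive density $p$ there, and the following hold.
\begin{enumerate}[(i)]
\item For every $x\in D$, the functions $\eta_x$ and $z\mapsto\log\bigl(p(x+A_xz)/p(x)\bigr)$ have $C^3$ norm at most $M$ on the unit ball.
\item We have $\ga_i\,p=\sum_j\partial_j(\eta_{ij}\,p)$ for $i=1,\dots,d$.
\item For all smooth $u\in L^1(\mu)$,
\[\int_D\abs{u-\mu(u)}\,d\mu\le M\int_D\abs{A_x\nabla u(x)}\,\mu(dx).\]
\end{enumerate}
\end{cond}

For $d=1$, item (ii) is the relation $(\eta p)'=\ga p$ on which \cite{Doe} is based. In that case (iii) follows from the Mills ratio bound $\min(F,1-F)\le Mr\sqrt\eta\,p$, where $F$ is the distribution function of $Z$.

\begin{theorem}\label{thmA}
Assume Conditions \ref{cond1} and \ref{cond2}. If $(W,W')$ is exchangeable, then
\[d_\calH(W,Z)\le C\,E[\calE],\]
where $C$ depends only on $d$ and $M$.
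\end{theorem}

Without exchangeability we need a bound on the Stein solution itself, but none on its derivatives.

\begin{cond}\label{cond3}
The law $\mu$ of $Z$ is concentrated on $D$, has a locally bounded density there, and satisfies $\mu(Lf)=0$ for all $f\in C_c^\infty(D)$. There is a slowly varying function $V\ge r^2$ such that, for every bounded and locally Lipschitz $g$ on $D$, the equation $Lf=g-\mu(g)$ has a solution $f\in C^2(D)$ with $\abs f\le\norm g_\infty V$.
\end{cond}

\begin{theorem}\label{thmB}
Assume Conditions \ref{cond1} and \ref{cond3}. Put $\Lambda:=V/r^2$ on $D$ and $\Lambda:=1$ outside $D$. If $W$ and $W'$ are identically distributed and $E[\Lambda(W)]<\infty$, then
\[d_\calH(W,Z)\le C\bigl(E[\Lambda(W)\calE]+J\bigr),\]
where $C$ depends only on $d$ and $M$, and
\[J:=\frac1\la E\Bigl[V(W')\,;\ W'\in D,\ \beta(W')\le1,\ \abs\Delta_{W'}\ge\frac1{7M^2}\Bigr].\]
\end{theorem}

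The term $J$ only involves steps comparable to the local scale or larger, and it often vanishes.

\begin{remark}\label{rem}
\begin{enumerate}[(i)]
\item If $\abs\Delta_W\le\beta(W)/\sqrt{2d}$ on $\{W\in D\}$, then the last term of \eqref{err} can be dropped. Indeed, \eqref{reg} then gives $\hat Q\le\beta(W)^2(1+\hat S)$, and $\hat S\le\beta(W)+\hat S^2/\beta(W)$.
\item The order of the bounds cannot be improved in general. For the step size this is shown by Theorem \ref{mt}. For the remainders, take $\eta=I$, $\ga(x)=-x$, $r(x)=(1+\abs x)^{-1}$ and $W\sim N(m,\sigma^2I)$. Let $W'=m+(1-\la)(W-m)+\sigma\sqrt{2\la-\la^2}\,\xi$ with an independent standard normal vector $\xi$. Then $R=m$ and $S\to(\sigma^2-1)I$ as $\la\to0$. If the constant $\beta:=\abs m+\abs{\sigma^2-1}$ is small, both sides in Theorem \ref{thmA} are of order $\beta$ in this limit.
\end{enumerate}
\end{remark}

The global assumptions can be checked by the following criteria. Part (a) adapts an argument from \cite{BBCG}, part (b) follows \cite{DrDu}, and part (c) is essentially a theorem of Glynn and Meyn \cite{GlMe}.

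\begin{prop}\label{criteria}
In {\normalfont(a)} and {\normalfont(b)} assume Condition \ref{cond2} {\normalfont(i)}.
\begin{enumerate}[{\normalfont(a)}]
\item Suppose there is a $C^1$ vector field $G$ on $D$ with $\sup_x\abs{G(x)}_x<\infty$ and $\dv(pG)\le-p$ outside a compact subset of $D$. Then Condition \ref{cond2} {\normalfont(iii)} holds for $M$ large enough.
\item The same conclusion holds if $D$ is bounded and convex and $\varrho(x):=\dist(x,\partial D)$ has the following two properties: $A_x\ge c\varrho(x)I$ for some $c>0$, and for every $t>0$ there is $C_t$ with $\mu(B(x,t\varrho(x)))\le C_t\varrho(x)^dp(x)$ for all $x\in D$.
\item Let $U,V_0\in C^2(D)$ be nonnegative and let $U$ have compact sublevel sets. Suppose that $LU\le0$ and $LV_0\le-1$ outside a compact subset of $D$. Then the diffusion generated by $L$ stays in $D$ and has a unique invariant law $\mu$. Moreover, there is a constant $C_0$ such that Condition \ref{cond3} holds for every slowly varying $V\ge\max(r^2,C_0(1+V_0))$.
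\end{enumerate}
\end{prop}

\section{Stein's method for the Dirichlet distribution and other targets}\label{special}
In this section constants may depend on the target, but not on the pair.

We begin with $D=\Sx$ and $\eta$ from \eqref{WF}, and choose $r(x):=\sqrt{x_*}/2$. Since $v^T\eta(x)^{-1}v=\sum_{i=0}^dv_i^2/x_i$, we have
\begin{equation}\label{simplexnorm}
\abs v_x\le C\abs v/x_*,\qquad\hat R\le C\abs R,\qquad\hat S\le C\abs S/W_*.
\end{equation}
If $y=x+A_xz$ with $\abs z<1$, then $\abs{y_i-x_i}\le r(x)\sqrt{x_i}\le x_i/2$. So each $y_i/x_i$ is an affine function of $z$ with values in $[1/2,3/2]$. Furthermore, $\eta_x(z)^{-1}=\sum_{i=0}^d(x_i/y_i)u_iu_i^T$ for vectors $u_i=u_i(x)$ with $\sum_iu_iu_i^T=I$. The matrices $A_x$ and $r(x)\eta(x)^{-1/2}$ are bounded. Hence Condition \ref{cond1} holds for every Lipschitz drift on $\overline\Sx$.

The next result is a counterpart of \cite[Theorem 4.4]{Doe} for non-smooth test functions. The case $d=1$ is the Beta distribution.

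\begin{theorem}\label{dirichlet}
Let $Z\sim Dir(a_0,\dots,a_d)$ with arbitrary positive parameters. Let $(W,W')$ be an exchangeable pair in $\overline\Sx$ satisfying \eqref{reg} with $\eta$ from \eqref{WF} and $\ga_i(x)=a_i-ax_i$. If $\abs\Delta\le\delta$ for some $\delta>0$, then
\[d_c(W,Z)\le C\,E\Bigl[\min\Bigl(1,\frac\delta{W_*}\Bigr)+\Bigl(\abs R+\frac{\abs S^2}{\delta W_*}\Bigr)1_{\{W_*\ge\delta\}}\Bigr].\]
The same bound holds for the Wasserstein distance.
\end{theorem}
\begin{proof}
Condition \ref{cond2} (i) holds because $\log(p(y)/p(x))=\sum_i(a_i-1)\log(y_i/x_i)$, and (ii) follows by differentiation. For (iii) we use Proposition \ref{criteria} (b). Here $\varrho(x)$ is comparable to $x_*$, so $A_x\geq c\varrho(x)I$ by \eqref{simplexnorm}. The volume bound needs to be checked only for small $x_*$. The largest of $x_0,\dots,x_d$ then stays bounded away from zero on the ball. We integrate over the other $d$ coordinates and use
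\[\int_{\{s>0:\,\abs{s-x_i}\le tx_*\}}s^{a_i-1}\,ds\le C_t\,x_*x_i^{a_i-1}.\]
Now apply Theorem \ref{thmA} and Remark \ref{rem} (i) with $\beta(x)=C_1\delta/x_*$ and $C_1$ large, and use \eqref{simplexnorm}. For the last claim, note that a fixed multiple of any $1$-Lipschitz function vanishing at $0$ agrees on $\overline\Sx$ with an element of $\calH$.
\end{proof}

Next we give a multivariate version of the bounds in \cite{ChSh} and \cite{EiLo} for polynomial potentials. The potential need not be convex.

\begin{cor}\label{gibbs}
Let $H$ be a polynomial on $\R^d$ of degree $k\geq2$ whose homogeneous part of degree $k$ is positive away from $0$, and let $Z$ have density proportional to $e^{-H}$. Let $(W,W')$ be exchangeable and satisfy \eqref{reg} with $\eta=I$ and $\ga=-\nabla H$. If $\abs\Delta\le\delta$, then
\[d_c(W,Z)\le C\Bigl(E\abs R+\bigl(\delta+\sqrt{E\abs S^2}\bigr)E(1+\abs W)^{k-1}\Bigr).\]
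\end{cor}
\begin{proof}
With $r(x)=(1+\abs x)^{1-k}$, Condition \ref{cond1} and Condition \ref{cond2} (i), (ii) are immediate. Since $x\cdot\nabla H(x)\ge c\abs x^k$ for large $x$, Proposition \ref{criteria} (a) applies to a large multiple of $x(1+\abs x^2)^{-k/2}$. Use Theorem \ref{thmA} and Remark \ref{rem} (i) with $\beta=\sqrt{2d}\,(\delta+\sqrt{E\abs S^2})/r$.
\end{proof}

The following corollary needs neither reversibility nor smoothness. In particular, it allows the piecewise linear drifts that arise in many-server queues \cite{Gur,BrDa}.

\begin{cor}\label{lipschitz}
Let $\ga$ and $\eta$ be Lipschitz on $\R^d$, with $\eta$ bounded and uniformly positive definite. Suppose that $V_0\in C^2(\R^d)$ tends to infinity, that $0\le V_0(x)\le C(1+\abs x)^k$, and that $LV_0\le-1$ outside a ball. Let $Z$ have the invariant law of $L$. Let $W,W'$ be identically distributed and suppose that, for some $\delta\in(0,1]$,
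\[\abs\Delta\le\delta(1+\abs W),\qquad E\abs R^2\le\delta^2,\qquad E\abs S^4\le\delta^4.\]
Then $d_c(W,Z)\le C\delta\sqrt{E(1+\abs W)^{2k+8}}$.
\end{cor}
\begin{proof}
By Proposition \ref{criteria} (c), Theorem \ref{thmB} applies with $r=(1+\abs x)^{-1}$, $V=C_1(1+\abs x)^k$ and $\beta=C_1\delta(1+\abs x)^2$, where $C_1$ is large. Remark \ref{rem} (i) gives
\[\Lambda(W)\calE\le C(1+\abs W)^{k+4}\bigl(\delta+\abs R+\abs S^2/\delta\bigr).\]
Since $1+\abs{W'}\le2(1+\abs W)$, we also have
\[J\le\frac C\la E\bigl[(1+\abs W)^{k+3}\abs\Delta^3\bigr]\le C\delta E\bigl[(1+\abs W)^{k+4}(1+\abs S)\bigr].\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

For example, suppose that $x\cdot\ga(x)\le C-c\abs x^2$, so that $V_0=\abs x^2$ is admissible. Let $W$ be stationary for the Euler scheme $W'=W+\la\ga(W)+\sqrt{2\la}\,\eta(W)^{1/2}\xi$, where $\xi$ is bounded and centred with identity covariance and may be discrete. Then $R=0$ and $S=\la\ga(W)\ga(W)^T/2$. For small $\la$ we have $E[\abs{W'}^{12}\,|\,W]\le(1-c\la)\abs W^{12}+C\la$, which bounds $E\abs W^{12}$ uniformly. Hence $d_c(W,Z)\le C\sqrt\la$.

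\begin{proof}[Proof of Theorem \ref{mt}]
Hyperplanes are convex and are null sets for the law of $Z$. So $d_c(W,Z)$ is at least the largest atom of any $W_i$, and in particular at least $1/(n+1)$.

(a) The variable $nW_i$ has the P\'olya distribution with parameters $n$, $a_i$ and $a-a_i$. By Stirling's formula, $P(nW_i=k)$ is comparable to $(k+1)^{a_i-1}n^{-a_i}$ for $0\le k\le n/2$. Taking $k=0$ completes the lower bound. By Proposition \ref{regprop} and Theorem \ref{dirichlet} with $\delta=\sqrt2/n$,
\[d_c(W,Z)\le C\sum_{i=0}^dE\Bigl[\frac1{nW_i+1}\Bigr]\le\frac Cn+C\sum_{i=0}^dn^{-a_i}\sum_{k=1}^nk^{a_i-2},\]
which is the asserted upper bound.

(b) Let $u_j(x):=\sum_{i\ne j}x_ib_{ij}(x)$. This function equals $\ga_j$ on the face $\{x_j=0\}$. By compactness and Lipschitz continuity, both $u_j(x)$ and $\ga_j(x)$ are therefore at least $2+c-Cx_j$ on $\overline\Sx$. On functions of $x_j$ alone, $L$ acts as $x_j(1-x_j)\partial^2+\ga_j(x)\partial$. Hence
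\[L(-\log x_j)\le C-1/x_j,\qquad L(1-\sqrt{x_j})\le C-1/(2\sqrt{x_j}).\]
So Proposition \ref{criteria} (c) applies with $U=-\sum_j\log x_j$ and $V_0=\sum_j(1-\sqrt{x_j})$, and we may take $V$ constant. Let $\beta(x)=C_1/(nx_*)$. By \eqref{simplexnorm}, $J=0$ if $C_1$ is large. Theorem \ref{thmB}, Remark \ref{rem} (i) and Proposition \ref{regprop} give
\begin{equation}\label{moran}
d_c(W,Z)\le\frac CnE\bigl[W_*^{-2};\,W_*>0\bigr]+CP(W_*=0)\le Cn\sum_{j=0}^dE\bigl[(nW_j+1)^{-2}\bigr].
\end{equation}
The count $N:=nW_j$ increases by one at rate $N(n-N)+nu_j(W)$ and decreases by one at rate at most $N(n-N+C)$. Stationarity, applied to the function $1/(N+1)$, yields
\[0\le E\Bigl[\frac{n-N+C}{N+1}-\frac{N(n-N)+nu_j(W)}{(N+1)(N+2)}\Bigr]\le E\Bigl[\frac{C'(N+2)-cn}{(N+1)(N+2)}\Bigr].\]
Thus $nE[(N+1)^{-2}]\le CE[(N+1)^{-1}]$. By the Cauchy--Schwarz inequality, $E[(N+1)^{-2}]\le Cn^{-2}$. Inserting this into \eqref{moran} finishes the proof.
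\end{proof}

\section{Proofs}\label{proofs}
Until the proof of Proposition \ref{criteria}, constants $C$ depend only on $d$, $M$ and the exponents under consideration. We write $B_k$ for the open ball of radius $k/7$ about $0$, so that $B_7$ is the unit ball. We write $\norm\cdot_q$ for the Lebesgue $L^q$ norm, and we fix the H\"older exponent $\al:=2/3$. Elliptic estimates are quoted from \cite{GT}; for $d=1$ they are elementary.

\subsection{Three analytic lemmas}
Call an operator of the form \eqref{L} on $B_7$ \textit{normalized} if its coefficients satisfy \eqref{normal}. Composing them with the projection onto $\overline{B_7}$, we may assume that they are defined on $\R^d$ with the same bounds.

For $k\in\{2,4\}$ fix $\psi_k\in C_c^\infty(B_{k+2})$ with $0\le\psi_k\le1$ and $\psi_k=1$ on $B_{k+1}$. Let $h$ be bounded and supported in $\overline{B_k}$. Let $f$ be the unique solution of $Lf=h$ in $B_{k+2}$ which lies in $W^{2,q}\cap W_0^{1,q}$ for all $1<q<\infty$ \cite[Theorem 9.15]{GT}. Put
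\begin{equation}\label{GN}
\G_kh:=\psi_kf,\quad\N_kh:=fL\psi_k+2\nabla\psi_k\cdot\eta\nabla f,\quad\text{so that}\quad L\G_kh=h+\N_kh.
\end{equation}

\begin{lemma}\label{basic}
Let $L$ be normalized.
\begin{enumerate}[{\normalfont(a)}]
\item For $1<q<\infty$, $k\in\{1,\dots,7\}$ and $f\in W^{2,q}\cap W^{1,q}_0(B_k)$ we have $\norm f_{W^{2,q}}\le C\norm{Lf}_q$.
\item The function $f$ in \eqref{GN} has $C^{2,\al}$ norm at most $C\norm h_1$ on a fixed neighbourhood of $\supp\nabla\psi_k$. In particular, $\norm{\N_kh}_{\Lip}\le C\norm h_1$. If the coefficients have $C^2$ norm at most $C$ on $B_7$, then also $\norm{\N_kh}_{C^2}\le C\norm h_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a single operator this is \cite[Lemma 9.17]{GT}. The estimate persists under uniformly small changes of the coefficients. Since the normalized coefficients form a compact set in the uniform norm, the constant can be chosen uniformly.

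(b) Write $Lf=\dv(\eta\nabla f)+b\cdot\nabla f$ with $\abs b\le C$. By \cite[Theorem 8.3]{GT}, $L$ is an isomorphism from $W_0^{1,2}(B_{k+2})$ onto its dual, and hence so is its adjoint $L^*$. Let $\phi\in W_0^{1,2}$ solve $L^*\phi=\operatorname{sign}f$. By (a) and duality, $\norm\phi_2\le C$. Then $\norm\phi_\infty\le C$ by \cite[Theorem 8.15]{GT}, and therefore $\norm f_1=\int\phi h\le C\norm h_1$. As $Lf=0$ in $B_{k+2}\setminus\overline{B_k}$, the claims follow from the local maximum principle and the interior Schauder estimates \cite[Theorems 9.19, 9.20, 6.2 and 6.17]{GT}.
\end{proof}

Let $0<\eps\le1/7$, let $\Sigma$ be the boundary of a smooth convex body contained in $\overline{B_2}$, and define the weight
\[w(x):=\eps+\dist(x,\Sigma).\]
Then $w\le2$ on $B_7$ and $w\ge1/7$ outside $B_3$. The level sets of the signed distance to $\Sigma$ bound convex sets, so their area inside any ball of radius $t$ is at most $Ct^{d-1}$. By the coarea formula, for $0<s<1$,
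\begin{equation}\label{tube}
\int_{B(x,t)}w^{-s}\le Ct^{d-s},\qquad\int_{B_7}w^{-4/3}\le C\eps^{-1/3},\qquad\int 1_{\{w\le2\eps\}}\le C\eps.
\end{equation}
For a scalar or tensor valued function $g$ supported in $B_7$, let $\norm g_{(s)}$ be the smallest $N$ such that, for all $x$ and $y$,
\[\abs{g(x)}\le Nw(x)^{-s},\qquad\abs{g(x)-g(y)}\le N\abs{x-y}^\al\min(w(x),w(y))^{-s-\al}.\]
Up to a constant, the second bound follows from the first when $\abs{x-y}\ge\frac14\min(w(x),w(y))$. This and \eqref{tube} give the rules
\begin{equation}\label{rules}
\begin{gathered}
\norm g_{(s)}\le C\sup\bigl(w^s\abs g+w^{s+1}\abs{\nabla g}\bigr),\\
\norm{\phi g}_{(s)}\le C\norm\phi_{C^\al}\norm g_{(s)},\qquad\norm g_1\le C\norm g_{(s)}.
\end{gathered}
\end{equation}
We denote the second order Taylor remainder of $v$ by
\[\Rem v(x,y):=v(x+y)-v(x)-\nabla v(x)\cdot y-\tfrac12y^T\nabla^2v(x)y.\]

\begin{lemma}\label{schauder}
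Let $L$ be normalized and $0<s<1$. Let $v\in C^{2,\al}$ be supported in $B_6$, and put $N:=\norm{Lv}_{(s)}$. Then $\norm v_{C^{1,1-s}}+\norm{\nabla^2v}_{(s)}\le CN$ and
\[\abs{\Rem v(x,y)}\le CNw(x)^{-s-\al}\abs y^{2+\al}\qquad\text{for all }x\in B_7,\ y\in\R^d.\]
\end{lemma}
\begin{proof}
Let $N=1$. We have $Lv=\dv G$, where $G$ is the convolution of $Lv$ with the gradient $c_dz/\abs z^d$ of the Newtonian kernel. Summing the first bound of \eqref{tube} over dyadic annuli gives $\abs G\le C$ on $B_7$. With $t=\abs{x-x'}$ it also gives
\[\abs{G(x)-G(x')}\le C\sum_{2^i\le t}2^{i(1-s)}+Ct\sum_{2^i>t}2^{-is}\le Ct^{1-s}.\]
Write $L$ in divergence form as above. The maximum principle and the $C^{1,1-s}$ estimate for such equations \cite[Theorems 8.16 and 8.33]{GT} yield $\norm v_{C^{1,1-s}}\le C$.

Fix $x\in B_7$, put $t:=w(x)/2$, and let $\tilde v$ be $v$ minus its first order Taylor polynomial at $x$. Then $\abs{\tilde v(x+y)}\le C\abs y^{2-s}$ for all $y$. On $B(x,t)$, the function $L\tilde v=Lv-\ga\cdot\nabla v(x)$ is bounded by $Ct^{-s}$ and has H\"older seminorm at most $Ct^{-s-\al}$. By the interior Schauder estimate \cite[Theorem 6.2]{GT}, $\nabla^2v$ satisfies the same two bounds on $B(x,t/2)$. This proves $\norm{\nabla^2v}_{(s)}\le C$, and also the remainder bound for $\abs y\le t/2$. For $\abs y>t/2$,
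\[\abs{\Rem v(x,y)}\le C\abs y^{2-s}+Ct^{-s}\abs y^2\le Ct^{-s-\al}\abs y^{2+\al}.\qedhere\]
\end{proof}

A bound on $\eta:\nabla^2\phi$ does not bound the individual second derivatives of $\phi$. The next lemma shows that it does bound their integrals over convex surfaces.

\begin{lemma}\label{trace}
Let $\Gamma$ be the boundary of a smooth convex body in $B_4$, with outer normal $\nn$ and surface measure $\sigma$. Let $\eta$, $\chi$ and $\phi$ be smooth on $B_7$, where $\eta$ satisfies \eqref{normal} and $\norm\chi_{\Lip}\le1$. Then, for all $i,j,l$,
\[\Bigl|\int_\Gamma\chi\,\nn_l\,\partial_{ij}\phi\,d\sigma\Bigr|\le C\bigl(\norm{\eta:\nabla^2\phi}_\infty+\norm{\nabla\phi}_\infty\bigr).\]
\end{lemma}
\begin{proof}
For $d=1$ this is trivial. Otherwise let $\tau_a:=\partial_a-\nn_a\,\nn\cdot\nabla$ be the tangential derivatives. Then
\[\partial_{ab}\phi=\Theta_{ab}+\nn_a\nn_b\,(\nn^T\nabla^2\phi\,\nn),\qquad\Theta_{ab}:=\tau_a\partial_b\phi+\nn_a\sum_c\nn_c\,\tau_b\partial_c\phi.\]
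Contracting with $\eta$ gives $\nn^T\nabla^2\phi\,\nn=(\eta:\nabla^2\phi-\eta:\Theta)/(\nn^T\eta\nn)$. Hence
\[\chi\,\nn_l\,\partial_{ij}\phi=\frac{\chi\,\nn_i\nn_j\nn_l}{\nn^T\eta\nn}\,\eta:\nabla^2\phi+\sum_{a,b}c_{ab}\,\tau_a\partial_b\phi,\]
where the $c_{ab}$ are fixed smooth functions of $\chi$, $\eta$ and $\nn$.

Let $H$ be the sum of the principal curvatures of $\Gamma$. They are nonnegative by convexity, so $\abs{\tau_a\nn}\le H$ and $\abs{\tau_ac_{ab}}\le C(1+H)$. The divergence theorem on $\Gamma$ states that $\int\tau_aF\,d\sigma=\int FH\nn_a\,d\sigma$. With $F=c_{ab}\partial_b\phi$ it gives
\[\Bigl|\int_\Gamma c_{ab}\,\tau_a\partial_b\phi\,d\sigma\Bigr|\le C\norm{\nabla\phi}_\infty\int_\Gamma(1+H)\,d\sigma.\]
Finally, $\sigma(\Gamma)$ and $\int H\,d\sigma$ are multiples of intrinsic volumes, which are monotone under inclusion of convex bodies \cite[Chapters 4 and 5]{Sch}. Both are therefore at most $C$.
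\end{proof}

\subsection{The local estimate}
Let $L$ be normalized, and let $X,X'$ be identically distributed random vectors with $\Delta:=X'-X$. Suppose that $m:=P(X\in B_7)>0$ and that \eqref{reg} holds on $\{X\in B_7\}$, with $X$ in place of $W$. Write $\av Y:=E[Y\,|\,X\in B_7]$ and $Q:=E[\abs\Delta^4\,|\,\F]/\la$. For a function $g$ we abbreviate $\av{g(X)}$ to $\av g$.

\begin{prop}\label{local}
Suppose that $\ka>0$ satisfies
\begin{equation}\label{kappa}
\begin{gathered}
\av{\abs R}\le\ka,\qquad\av{\abs S^2}\le\ka^2,\qquad\av{(Q/\ka^2-1)_+}\le\ka,\\
P(X\notin B_7,\,X'\in B_6)\le\la m\ka.
\end{gathered}
\end{equation}
\begin{enumerate}[{\normalfont(a)}]
\item Let $h=\chi1_K$, where $K$ is convex and Borel, $\chi$ is supported in $B_1$ and $\norm\chi_{\Lip}\le1$. Then $\abs{\av{h+\N_2h}}\le C\ka$.
\item If $(X,X')$ is exchangeable, then $\abs{\av{\eta:\nabla F+\ga\cdot F}}\le C\ka\norm F_{C^2}$ for every $C^2$ vector field $F$ supported in $B_6$.
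\end{enumerate}
\end{prop}

\begin{proof}
Put $Y:=\abs S+(Q/\ka^2-1)_+$. For $0\le t\le2$ we have $\abs\Delta^{2+t}\le\ka^t(\abs\Delta^2+\abs\Delta^4/\ka^2)$. So, on $\{X\in B_7\}$,
\begin{equation}\label{mom}
\frac1\la E\bigl[\abs\Delta^{2+t}\,\big|\,\F\bigr]\le C\ka^t(1+Y),\qquad\text{and}\qquad\av Y\le2\ka.
\end{equation}

For (b) we may assume $\ka\le1$ and $\norm F_{C^2}=1$. By exchangeability, $E[\Delta\cdot(F(X)+F(X'))]=0$. By Taylor's formula, \eqref{kappa} and \eqref{mom}, the event $\{X\in B_7\}$ contributes $2\la m\bigl(\av{\eta:\nabla F+\ga\cdot F}+O(\ka)\bigr)$ to this expectation. Using exchangeability again, the complement contributes at most
\[E\bigl[\abs\Delta;\,X\in B_6,\,X'\notin B_7\bigr]\le49\,m\av{\abs\Delta^3}\le C\la m\ka\]
in absolute value. This proves (b).

For (a) put $\eps:=C_*\ka$, where $C_*\ge1$ will be fixed in Step 2; the constants up to that point do not depend on it. Since $\abs{h+\N_2h}\le C$, we may assume $\eps\le1/7$. We may also assume that the closure $K_0$ of $K\cap B_1$ is nonempty. Choose a smooth convex body $K_1\supseteq K_0$ contained in the closed $\eps$-neighbourhood of $K_0$, and define $w$ with $\Sigma=\partial K_1$.

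A superscript $\eps$ on $\eta$, $\ga$ or $\chi$ denotes convolution with a standard mollifier supported in $B(0,\eps)$. This changes these functions by at most $C\eps$. The gradients of the mollified functions are bounded by $C$ and have $C^\al$ norm at most $C\eps^{-2/3}$. The operator $L^\eps$ with coefficients $\eta^\eps,\ga^\eps$ is normalized, and we let $\G^\eps_k$ and $\N^\eps_k$ be the associated operators \eqref{GN}.

\smallskip\noindent\textit{Step 1: the Stein identity.}
Let $v\in C^2$ be supported in $B_6$. Since $E[v(X')-v(X)]=0$, the last bound in \eqref{kappa} gives $\abs{\av{v(X')-v(X)}}\le\la\ka\norm v_\infty$. Expanding, using \eqref{reg} and replacing $L$ by $L^\eps$, we obtain
\begin{equation}\label{stein}
\abs{\av{L^\eps v}}\le C\eps\norm v_{C^1}+C\av{(\abs S+\eps)\abs{\nabla^2v}}+\frac1\la\av{\abs{\Rem v(X,\Delta)}}.
\end{equation}
Let $g$ be supported in $B_4$ with $\norm g_{(s)}<\infty$, and take $v=\G_4^\eps g\in C^{2,\al}$. By Lemma \ref{basic} and \eqref{rules}, $\norm{L^\eps v}_{(s)}\le C\norm g_{(s)}$ and $\abs{L^\eps v-g}\le C\norm g_1$. Insert Lemma \ref{schauder} and \eqref{mom} into \eqref{stein}, and use $w\ge\eps\ge\ka$ in the terms containing $\abs S+\eps$ or $Y$. This gives
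\begin{equation}\label{apriori}
\abs{\av g}\le C\norm g_1+C\norm g_{(s)}\bigl(\eps^{1-s}+\ka^{2/3}\av{w^{-s-2/3}}\bigr).
\end{equation}

\smallskip\noindent\textit{Step 2: comparison with Lebesgue measure.}
Apply \eqref{apriori} with $s=2/3$ to $g=\psi_2w^{-4/3}$. By \eqref{tube} and \eqref{rules}, $\norm g_1\le C\eps^{-1/3}$ and $\norm g_{(2/3)}\le C\eps^{-2/3}$. Since $w\geq1/7$ wherever $\psi_2\neq1$, we get
\[\av{w^{-4/3}}\le C\eps^{-1/3}+C(\ka/\eps)^{2/3}\av{w^{-4/3}}.\]
The left side is finite because $w\geq\eps$. Fix $C_*$ so large that the last coefficient is at most $1/2$. Then
\begin{equation}\label{anti}
\av{w^{-4/3}}\le C\eps^{-1/3},\qquad\text{and hence}\qquad\av{1_{\{w\le2\eps\}}}\le C\eps.
\end{equation}
Now \eqref{apriori} with $s=2/3$ becomes
\begin{equation}\label{tr1}
\abs{\av g}\le C\norm g_1+C\eps^{1/3}\norm g_{(2/3)}.
\end{equation}
For $g=\psi_2w^{-5/6}$ we have $\norm g_1\le C$ and $\norm g_{(2/3)}\le C\eps^{-1/6}$. Thus \eqref{tr1} yields
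\begin{equation}\label{anti2}
\av{w^{-5/6}}\le C,
\end{equation}
and \eqref{apriori} with $s=1/6$ becomes
\begin{equation}\label{tr2}
\abs{\av g}\le C\norm g_1+C\eps^{2/3}\norm g_{(1/6)}.
\end{equation}
Both \eqref{tr1} and \eqref{tr2} hold for all $g$ supported in $B_4$.

\smallskip\noindent\textit{Step 3: the test function.}
Let $I^\eps$ be the mollification of $1_{K_1}$, and put
\[h_\eps:=\chi^\eps I^\eps,\qquad u:=\G_2^\eps h_\eps\in C_c^\infty(B_4).\]
The gradient of $I^\eps$ vanishes outside $\{w\le2\eps\}$, and $\abs{\nabla^iI^\eps}\le C\eps^{-i}$ for $i=1,2$. So $\norm{I^\eps}_{(1/6)}\le C$ and $\norm{L^\eps u}_{(1/6)}\le C$. By Lemma \ref{schauder},
\begin{equation}\label{u2}
\norm u_{C^{1,5/6}}+\norm{\nabla^2u}_{(1/6)}\le C.
\end{equation}
Fix an index $l$ and put $v:=\partial_lu$. Differentiating \eqref{GN} gives $L^\eps v=g_1+g_2$ with
\[g_1:=\chi^\eps\partial_lI^\eps,\qquad g_2:=I^\eps\partial_l\chi^\eps+\partial_l\N_2^\eps h_\eps-\partial_l\eta^\eps:\nabla^2u-\partial_l\ga^\eps\cdot\nabla u.\]
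By Lemma \ref{basic} (b) and the formula for $\N_2^\eps$, the function $\partial_l\N_2^\eps h_\eps$ is bounded by $C$ and has $C^\al$ norm at most $C\eps^{-2/3}$. Together with \eqref{tube}, \eqref{rules} and \eqref{u2}, this shows that
\[\norm{g_1}_{(2/3)}\le C\eps^{-1/3},\quad\norm{g_1}_1\le C,\quad\norm{g_2}_{(1/6)}\le C\eps^{-2/3},\quad\abs{g_2}\le Cw^{-1/6}.\]
In particular $\norm{g_2}_2\le C$. Split $v=v_1+v_2$ with $v_1:=\G_2^\eps g_1$. Both parts belong to $C_c^\infty(B_4)$, and $L^\eps v_1=g_1+\N_2^\eps g_1$ and $L^\eps v_2=g_2-\N_2^\eps g_1$. By Lemma \ref{basic},
\begin{equation}\label{split}
\norm{L^\eps v_1}_{(2/3)}\le C\eps^{-1/3},\qquad\norm{L^\eps v_2}_{(1/6)}\le C\eps^{-2/3},\qquad\norm{\nabla^2v_2}_2\le C.
\end{equation}

\smallskip\noindent\textit{Step 4: the bound $\norm{\nabla^2v}_1\le C$.}
Let $\theta\in C_c^\infty(B_7)$ with $\abs\theta\le1$. Let $\phi$ solve $\eta^\eps:\nabla^2\phi=\theta$ in $B_7$ with zero boundary values. Then $\phi$ is smooth, and $\norm{\nabla^2\phi}_2+\norm{\nabla\phi}_\infty\le C$ by Lemma \ref{basic} (a) and the Sobolev embedding. We use the identity
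\begin{align*}
\partial_{ij}v\,\partial_{ab}\phi-\partial_{ab}v\,\partial_{ij}\phi&=\partial_i(\partial_jv\,\partial_{ab}\phi)-\partial_a(\partial_jv\,\partial_{ib}\phi)\\
&\quad+\partial_j(\partial_av\,\partial_{ib}\phi)-\partial_b(\partial_av\,\partial_{ij}\phi).
\end{align*}
Multiply it by $\eta^\eps_{ab}$, sum over $a$ and $b$, and integrate by parts. We have $\abs{\nabla\eta^\eps}\le C$, and $\norm{\nabla v}_2\le C$ by \eqref{u2} and \eqref{tube}. Since $\eta^\eps:\nabla^2v=g_1+g_2-\ga^\eps\cdot\nabla v$, it follows that
\[\int\theta\,\partial_{ij}v=\int(\eta^\eps:\nabla^2v)\,\partial_{ij}\phi+O(1)=\int g_1\,\partial_{ij}\phi+O(1).\]
The last integral is an average over $\abs z\le\eps$ of $-\int_{\Sigma+z}\chi^\eps\nn_l\,\partial_{ij}\phi\,d\sigma$, so it is $O(1)$ by Lemma \ref{trace}. Taking the supremum over $\theta$ proves the claim. By \eqref{split} we conclude that
\begin{equation}\label{L1}
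\norm{\nabla^2v_1}_1+\norm{\nabla^2v_2}_1\le C.
\end{equation}

\smallskip\noindent\textit{Step 5: conclusion.}
Apply \eqref{tr1} to $g=\abs{\nabla^2v_1}$ and \eqref{tr2} to $g=\abs{\nabla^2v_2}$. By \eqref{split}, Lemma \ref{schauder} and \eqref{L1}, both right-hand sides are bounded. As $l$ was arbitrary, we obtain the key estimate
\begin{equation}\label{u3}
\av{\abs{\nabla^3u}}\le C.
\end{equation}
Lemma \ref{schauder} and \eqref{split} also give $\abs{\nabla^3u}\le C/\eps$ and
\[\abs{\Rem\partial_lu(x,y)}\le C\Omega(x)\abs y^{8/3},\qquad\Omega:=\eps^{-1/3}w^{-4/3}+\eps^{-2/3}w^{-5/6},\]
for $x\in B_7$ and all $y$. Integrating along the segment from $x$ to $x+y$, we get
\[\abs{\Rem u(x,y)}\le C\abs{\nabla^3u(x)}\abs y^3+C\Omega(x)\abs y^{11/3}.\]
We have $\Omega\le2\eps^{-5/3}$, and $\av\Omega\le C\eps^{-2/3}$ by \eqref{anti} and \eqref{anti2}. Hence, by \eqref{mom} and \eqref{u3},
\[\frac1\la\av{\abs{\Rem u(X,\Delta)}}\le C\ka\Bigl(1+\frac\ka\eps\Bigr)+C\ka^{5/3}\bigl(\eps^{-2/3}+\ka\eps^{-5/3}\bigr)\le C\eps.\]
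By \eqref{u2}, \eqref{anti2} and the Cauchy--Schwarz inequality,
\[\av{(\abs S+\eps)\abs{\nabla^2u}}\le C\eps\av{w^{-1/3}}^{1/2}\le C\eps.\]
So \eqref{stein} yields $\abs{\av{h_\eps+\N_2^\eps h_\eps}}\le C\eps$.

It remains to remove the smoothing. By convexity, a point of $K_1$ at distance more than $\eps$ from $\Sigma$ lies in the interior of $K_0$, and hence in $K$. Therefore $\abs{h-h_\eps}\le\eps+1_{\{w\le2\eps\}}$. By \eqref{anti}, $\av{\abs{h-h_\eps}}\le C\eps$. By \eqref{tube} and Lemma \ref{basic} (b), $\abs{\N_2^\eps(h-h_\eps)}\le C\eps$. Finally, let $f$ and $f_\eps$ solve $Lf=h$ and $L^\eps f_\eps=h$ in $B_4$ with zero boundary values. Then $L^\eps(f_\eps-f)=(L-L^\eps)f$, so Lemma \ref{basic} (a) with $q>d$ gives $\norm{f_\eps-f}_{C^1}\le C\eps$. Thus $\abs{\N_2^\eps h-\N_2h}\le C\eps$, and (a) follows.
\end{proof}

\subsection{Proofs of the results of Section \ref{abstract}}
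We use the standard partition of unity for a slowly varying metric \cite[Section 1.4]{Hor}. Put $t:=1/(7M^3)$. Choose a maximal family of points $x_j\in D$ for which the ellipsoids $\{y:\abs{y-x_j}_{x_j}<t/(4M^3)\}$ are disjoint. Write $D_j:=D_{x_j}$ and $T_jz:=x_j+A_{x_j}z$. By maximality and \eqref{comp}, the concentric ellipsoids of radius $t/2$ cover $D$. By comparing volumes, each $D_j$ meets at most $C$ of the $D_k$.

Take a smooth nonnegative function supported in $B(0,t)$ and equal to $1$ on $B(0,t/2)$, transport it by each $T_j$, and divide by the sum. This gives smooth functions $\chi_j\ge0$ with $\sum_j\chi_j=1$ on $D$, with $\supp\chi_j\subseteq T_jB_1$, and with $\int\chi_j\circ T_j\ge1/C$. Write $k\sim j$ if the supports of $\chi_k$ and $\chi_j$ meet. By \eqref{comp}, for $k\sim j$ the function $\chi_k\circ T_j$ is supported in $B_4$ and has $C^3$ norm at most $C$.

Next we localize the pair. Let $\nu$ be the law of $W$ restricted to $D$, and put
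\[X:=T_j^{-1}W,\quad X':=T_j^{-1}W',\quad\la_j:=\la/r(x_j)^2,\quad\beta_j:=M^3\beta(x_j).\]
On $\{X\in B_7\}=\{W\in D_j\}$, the pair $(X,X')$ satisfies \eqref{reg} with the constant $\la_j$ and the normalized coefficients $\eta_{x_j}$ and $\ga_{x_j}$. By Condition \ref{cond1}, its remainders and its fourth moment satisfy $\abs{R_j}\le C\hat R$, $\abs{S_j}\le C\hat S$ and $Q_j\le M^4\hat Q$. In particular, $Q_j/\beta_j^2\le\hat Q/\beta(W)^2$. Define
\begin{equation}\label{ej}
\epsilon_j:=E[\calE;\,W\in D_j]+1_{\{\beta_j\le1\}}\frac1{\la_j}P(W\notin D_j,\,W'\in T_jB_6).
\end{equation}
If $\beta_j\le1$ and $\nu(D_j)>0$, then $\beta\le1$ on $D_j$. For $C$ large, the number $\ka:=C\epsilon_j/\nu(D_j)$ is then at least $\beta_j$, and by \eqref{err} it satisfies \eqref{kappa}. So, for $h$ and $F$ as in Proposition \ref{local},
\begin{align}
\bigl|E[(h+\N_2h)(X)]\bigr|&\le C\epsilon_j,\label{locA}\\
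\bigl|E[(\eta_{x_j}:\nabla F+\ga_{x_j}\cdot F)(X)]\bigr|&\le C\epsilon_j\norm F_{C^2},\label{locB}
\end{align}
the latter if the pair is exchangeable. If $\beta_j>1$, then $\calE\ge M^{-4}$ on $\{W\in D_j\}$. In this case, and also if $\nu(D_j)=0$, we have $\nu(D_j)\le C\epsilon_j$ and both bounds are trivial. Thus they hold for every $j$.

Now let $h\in\calH$. Convexity is preserved by $T_j$, so $(\chi_jh)\circ T_j$ is a bounded multiple of a function as in Proposition \ref{local} (a). Define $g_j$ by $g_j\circ T_j=\N_2((\chi_jh)\circ T_j)$. Then $g_j\circ T_j$ is supported in $B_4$ and has Lipschitz norm at most $C$, and
\begin{equation}\label{reduce}
\abs{\nu(\chi_jh+g_j)}\le C\epsilon_j,\qquad\mu(\chi_jh+g_j)=0.
\end{equation}
The first relation is \eqref{locA}. The second holds under Condition \ref{cond2} or \ref{cond3}. Indeed, by \eqref{GN}, $\chi_jh+g_j$ is the image under $L$ of a compactly supported function in $W^{2,2}$, and $\mu$ has a locally bounded density and annihilates $LC_c^\infty(D)$.

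\begin{proof}[Proof of Theorem \ref{thmA}]
If $\beta_j\le1$, exchangeability bounds the second term of \eqref{ej} by
\[\frac1{\la_j}P(X\in B_6,\,X'\notin B_7)\le7^4E[Q_j;\,W\in D_j]\le CE[\calE;\,W\in D_j].\]
Hence $\sum_j\epsilon_j\le CE[\calE]$.

Put $c_j:=\nu(\chi_j)/\mu(\chi_j)$. By Condition \ref{cond2} (i), $\mu(\chi_k)$ is comparable to $\mu(D_j)$ for $k\sim j$. We claim that
\begin{equation}\label{smooth}
\abs{\nu(\phi)-c_j\mu(\phi)}\le C\epsilon_j\norm{\phi\circ T_j}_{C^2}\qquad\text{whenever }\phi\circ T_j\in C_c^2(B_4).
\end{equation}
Subtracting $\chi_j\mu(\phi)/\mu(\chi_j)$ from $\phi$, we may assume $\mu(\phi)=0$. Let $p_j:=p\circ T_j/p(x_j)$. Bogovski\u\i's theorem \cite[Theorem III.3.3]{Gal} states that every $g\in W_0^{2,q}(B_4)$ with integral zero is the divergence of a field $G\in W_0^{3,q}(B_4)$ with $\norm G_{W^{3,q}}\le C\norm g_{W^{2,q}}$. Apply it with $q>d$ to $g=p_j\,\phi\circ T_j$, extend $G$ by zero, and put $F:=p_j^{-1}\eta_{x_j}^{-1}G$. Then $\norm F_{C^2}\le C\norm{\phi\circ T_j}_{C^2}$. By Condition \ref{cond2} (ii), which is preserved by affine changes of variables,
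\[\eta_{x_j}:\nabla F+\ga_{x_j}\cdot F=p_j^{-1}\dv(p_j\eta_{x_j}F)=\phi\circ T_j.\]
So \eqref{smooth} follows from \eqref{locB}.

Let $u:=\sum_jc_j\chi_j$. This function is smooth and nonnegative, and $\mu(u)=\nu(D)$. Taking $\phi=\chi_k$ in \eqref{smooth} gives $\abs{c_k-c_j}\mu(D_j)\le C\epsilon_j$ for $k\sim j$. On $\supp\chi_j$ we have $\nabla u=\sum_{k\sim j}(c_k-c_j)\nabla\chi_k$. By Condition \ref{cond2} (iii),
\begin{equation}\label{flat}
\int\abs{u-\nu(D)}\,d\mu\le M\int\abs{A_x\nabla u(x)}\,\mu(dx)\le C\sum_j\epsilon_j.
\end{equation}

By Condition \ref{cond2} (i), (ii) and Lemma \ref{basic} (b), we have $\norm{g_j\circ T_j}_{C^2}\le C$. So \eqref{reduce} and \eqref{smooth} give
\[\nu(\chi_jh)=-\nu(g_j)+O(\epsilon_j)=-c_j\mu(g_j)+O(\epsilon_j)=c_j\mu(\chi_jh)+O(\epsilon_j).\]
Summing over $j$, we obtain $\abs{\nu(h)-\mu(uh)}\le C\sum_j\epsilon_j$. With \eqref{flat} and $\abs h\le1$ this yields
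\[\bigl|E[h(W)]-\mu(h)\bigr|\le C\sum_j\epsilon_j+2P(W\notin D)\le CE[\calE].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\beta_j\le1$, $W\notin D_j$ and $W'\in T_jB_6$. Then $\beta(W')\le1$, and $\abs\Delta_{W'}\ge1/(7M^2)$ by \eqref{comp}. Since $\Lambda(x_j)/\la_j=V(x_j)/\la$, it follows that
\[\sum_j\Lambda(x_j)\epsilon_j\le C\bigl(E[\Lambda(W)\calE]+J\bigr).\]

Put $g:=\sum_jg_j$. By bounded overlap and \eqref{comp}, $\norm{g\circ T_j}_{\Lip}\le C$ on $B_7$ for every $j$. Summing \eqref{reduce} gives
\begin{equation}\label{sumB}
\abs{\nu(h)+\nu(g)}\le C\sum_j\epsilon_j,\qquad\mu(h)+\mu(g)=0.
\end{equation}
Let $f$ be the solution of $Lf=g-\mu(g)$ from Condition \ref{cond3}. Since $r^2\le V$, the interior Schauder estimate bounds the $C^2$ norm of $f\circ T_j$ on $B_2$ by $CV(x_j)$. Consider
\[\zeta_j:=L(\chi_jf)=\chi_j(g-\mu(g))+fL\chi_j+2\nabla\chi_j\cdot\eta\nabla f.\]
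Then $\zeta_j\circ T_j$ is supported in $B_1$ and $\norm{\zeta_j\circ T_j}_{\Lip}\le C\Lambda(x_j)$. For this right-hand side, the Dirichlet problem in \eqref{GN} is solved by $r(x_j)^{-2}(\chi_jf)\circ T_j$, which vanishes outside $B_1$. Thus $\N_2(\zeta_j\circ T_j)=0$, and \eqref{locA} with $K=\R^d$ gives $\abs{\nu(\zeta_j)}\le C\Lambda(x_j)\epsilon_j$.

On $D$ we have $\sum_j\zeta_j=g-\mu(g)$ and $\sum_j\abs{\zeta_j}\le C\Lambda$. By dominated convergence,
\[\abs{\nu(g)-\nu(D)\mu(g)}\le C\sum_j\Lambda(x_j)\epsilon_j.\]
Combining this with \eqref{sumB} and $\Lambda\ge1$, we conclude that
\[\bigl|E[h(W)]-\mu(h)\bigr|\le C\sum_j\Lambda(x_j)\epsilon_j+2P(W\notin D)\le C\bigl(E[\Lambda(W)\calE]+J\bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{criteria}]
Here constants may depend on the target. In (a) and (b) it suffices to bound $\int\abs{u-c}\,d\mu$ for some constant $c$.

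(a) Let $D'$ be a bounded, connected Lipschitz domain which contains the exceptional compact set and has its closure in $D$. We may assume that $\int_{D'}u\,dx=0$. With $\theta_n:=\sum_{j\le n}\chi_j$,
\begin{align*}
\int\theta_n\abs u\,d\mu&\le-\int\theta_n\abs u\dv(pG)\,dx+C\int_{D'}\abs u\,dx\\
&\le\int\abs{G\cdot\nabla u}\,d\mu+\int\abs u\abs{G\cdot\nabla\theta_n}\,d\mu+C\int_{D'}\abs u\,dx.
\end{align*}
The functions $G\cdot\nabla\theta_n$ are uniformly bounded and tend to zero pointwise, so the middle term vanishes as $n\to\infty$. The other two terms are at most $C\int\abs{A_x\nabla u}\,d\mu$, by the bound on $\abs{G(x)}_x$ and the $L^1$ Poincar\'e inequality on $D'$.

(b) Let $B$ be a ball with closure in $D$, and let $u_B$ be the Lebesgue mean of $u$ over $B$. Since $\varrho$ is concave, every point $z$ on a segment from $x\in D$ to a point of $B$ satisfies $\abs{z-x}\le t\varrho(z)$, with a fixed constant $t$. Averaging over these segments in polar coordinates about $x$ gives
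\[\abs{u(x)-u_B}\le C\int_{\{z\in D:\,\abs{z-x}\le t\varrho(z)\}}\abs{\nabla u(z)}\abs{z-x}^{1-d}\,dz.\]
Integrate with respect to $\mu(dx)$ and use Fubini's theorem. On $B(z,c\varrho(z))\subseteq D_z$ we have $p\le Cp(z)$, and outside this ball $\abs{z-x}^{1-d}\le C\varrho(z)^{1-d}$. By the assumed volume bound, the integral over $x$ is therefore at most $C\varrho(z)p(z)$. Since $\varrho(z)\abs{\nabla u(z)}\le C\abs{A_z\nabla u(z)}$, the claim follows.

(c) The function $U$ excludes explosion \cite[Theorem 2.1]{MeTw}. Since $L$ is locally elliptic and $D$ is connected, the diffusion is irreducible and strong Feller, so compact sets are petite. Suppose that an irreducible process satisfies $LV_0\le-1+b1_{K}$ with a constant $b$, a petite set $K$ and a finite $V_0\geq0$. Then \cite[Theorem 3.2]{GlMe} states that it is positive Harris recurrent, and that for every bounded $g$ the Poisson equation $Lf=g-\mu(g)$ has a solution in the martingale sense with $\abs f\le C_0\norm g_\infty(1+V_0)$.

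By optional stopping, on each small ball this solution is the sum of a bounded $L$-harmonic function and the solution of the Dirichlet problem with right-hand side $g-\mu(g)$. So it is of class $C^2$ when $g$ is locally Lipschitz. Finally, $\mu(Lf)=0$ for $f\in C_c^\infty(D)$ by invariance. For locally Lipschitz, locally elliptic coefficients this implies that $\mu$ has a continuous density \cite{BKR}.
\end{proof}

\end{document}
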